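\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\A{\mathbb A}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\minus{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\title{Good complexifications without a soul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study smooth affine real varieties whose real points include into their complex points by a homotopy equivalence. Totaro asked whether the closed manifolds arising in this way are those of nonnegative curvature. We show that for open manifolds this comparison fails already for homotopy types: every finite wedge of $2$-spheres occurs in dimension $5$, and every finite complex occurs as a stable summand. The analogs of the soul theorem, of Gromov's bound on Betti numbers, and of Bott's ellipticity conjecture are therefore false. We deduce that there are rationally hyperbolic closed manifolds $M$ such that $M\times\R^d$ has a good complexification, and closed $n$-manifolds with arbitrarily large second Betti number and a complexification that is good in homological degrees $\leq n-3$. The closed case itself is not settled here.
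\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine whether the topological consequences of nonnegative curvature hold for open manifolds with a good complexification. A \emph{good complexification} of a manifold $M$ is a smooth affine variety $Y$ over $\R$ such that $Y(\R)$ is diffeomorphic to $M$ and the inclusion $Y(\R)\subset Y(\C)$ is a homotopy equivalence. The basic example is the quadric $x_0^2+\dots+x_n^2=1$. The notion goes back to Kulkarni \cite{Kulkarni}, who proved that a closed manifold with a good complexification has nonnegative Euler characteristic. Totaro \cite{Totaro} sharpened this result: if the Euler characteristic is positive, the odd Betti numbers vanish, and if it is zero, the Pontryagin numbers vanish. He also constructed good complexifications of all closed manifolds then known to have nonnegative sectional curvature, and he asked whether the two conditions are equivalent.

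\subsection{Good complexifications and curvature}

Three statements govern the homotopy type of a complete manifold $M$ of nonnegative sectional curvature, compact or not.
\begin{itemize}
\item (Soul theorem \cite{CG}) $M$ is a vector bundle over a closed manifold of nonnegative curvature. In particular, it has the homotopy type of a closed manifold.
\item (Gromov's theorem \cite{Gromov}) The Betti numbers of $M$ are bounded in terms of its dimension.
\item (Bott's conjecture) If $M$ is simply connected, it is \emph{rationally elliptic}, i.e., $\pi_*(M)\otimes\Q$ is finite-dimensional.
\end{itemize}
Each of them can be asked of manifolds with a good complexification, and the published evidence is all in favor. In the closed case, the conclusions of Kulkarni and Totaro are also consequences of rational ellipticity. Biswas and Mj \cite{BM} showed that a closed $3$-manifold with a good complexification has a metric of nonnegative curvature. Biswas, Mj, and Parameswaran \cite{BMP} gave an analog of the Cheeger--Gromoll splitting theorem, with a bound on the first Betti number. McLean \cite{McLean} proved that a simply connected closed manifold is rationally elliptic if its cotangent bundle is symplectomorphic to a smooth affine variety. In the open case, Dubouloz and Mangolte \cite{DM} studied exotic complexifications of $\R^2$. All the good complexifications that we have found in the literature have the homotopy type of a closed manifold.

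We will show that all three statements are false for open manifolds with a good complexification. Let us be clear about the scope of this result. Totaro formulated his question for closed manifolds, and we do not know a place where the version for open manifolds is stated as a conjecture. We do not decide whether a simply connected \emph{closed} manifold with a good complexification is rationally elliptic, or whether its Betti numbers are bounded. What we can prove in that direction is explained in \S\ref{sub:applications}.

\subsection{Main results}

Our first theorem refutes the three statements at once.

\begin{theorem}[Theorem~\ref{thm:wedge}]\label{thm:intro-wedge}
For every $k\geq 1$, there is a smooth affine variety $Y$ of dimension $5$ over $\R$ such that $Y(\R)\subset Y(\C)$ is a homotopy equivalence and
\[
Y(\R)\simeq \underbrace{S^2\vee\dots\vee S^2}_{k}.
\]
\end{theorem}

For $k\geq 2$, such a wedge is rationally hyperbolic (i.e., not rationally elliptic), and it is not homotopy equivalent to a closed manifold. If we drop the requirement that the complexification be affine, the same homotopy types occur in dimension $3$ (Proposition~\ref{prop:threefold}). This is the least possible dimension, because a wedge of two or more \emph{circles} never occurs (Proposition~\ref{prop:circles}).

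Our second theorem shows that there is no restriction at all on the stable summands of a good complexification. For a simplicial complex $K$ on $[m]=\{1,\dots,m\}$, consider the complement of a coordinate subspace arrangement
\[
Z_N(K)=\bigl\{(u_1,\dots,u_m)\in(\R^N)^m : \{i: u_i=0\}\in K\bigr\}.
\]
It is homotopy equivalent to the polyhedral product $(D^N,S^{N-1})^K$. Recall that $K$ is \emph{flag} if every set of pairwise adjacent vertices is a face.

\begin{theorem}[Theorem~\ref{thm:flag} and Corollary~\ref{cor:summand}]\label{thm:intro-flag}
Let $K$ be a finite flag complex. For all sufficiently divisible $N$, there is a smooth affine complete intersection $Y$ over $\R$ such that $Y(\R)\subset Y(\C)$ is a homotopy equivalence and $Y(\R)\simeq Z_N(K)$. Consequently, every finite complex has an iterated suspension that is a wedge summand of the suspension of a good complexification.
\end{theorem}

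\subsection{Summary of the construction}

Both constructions start from equations of the form
\begin{equation}\label{eqn:basic}
u_i\cdot u_i=f_i(t),\qquad u_i\in\A^N,\quad 1\leq i\leq m.
\end{equation}
When the $f_i$ are affine-linear, these equations define moment-angle manifolds over $\R$ \cite{BP}, and for $N=2$ they define hypertoric varieties over $\C$ \cite{BD}. The real points see which of the hypersurfaces $f_i=0$ meet in the region $f\geq 0$, and the complex points see which of them meet anywhere. The extra intersections are the reason why \eqref{eqn:basic} is usually not good.

We proceed in three steps. First, we bend the hypersurfaces into paraboloids. The intersections that we want remain affine spaces, while the others lose their real points. Second, we cancel the effect of the unwanted intersections by a modification that is invisible on real points. In \S\ref{sec:wedge}, this is a small resolution made with opposite choices at conjugate nodes, in the style of Hironaka's nonprojective threefold. In \S\ref{sec:flag}, it is the removal of a maximal isotropic subbundle. Such a subbundle exists over $\R$ because $-1$ is a sum of squares along the unwanted locus, and it can be written down with the anticommuting matrices of Hurwitz and Radon. The resulting varieties have the correct homotopy type but are not affine. Third, we replace them by affine bundles with affine total space, which is Jouanolou's trick \cite{Jouanolou}.

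\subsection{Some applications to closed manifolds}\label{sub:applications}

By the soul theorem, if $M\times\R^d$ has a complete metric of nonnegative curvature, then $M$ is homotopy equivalent to a closed manifold of nonnegative curvature. Bott's conjecture is thus insensitive to Euclidean factors. Its algebraic analog becomes false as soon as they are allowed:

\begin{theorem}[Theorem~\ref{thm:stable}]
There exist simply connected, rationally hyperbolic closed manifolds $M$ such that $M\times\R^d$ has a good complexification for all large $d$.
\end{theorem}

We can also keep the real locus compact, at the cost of the three highest homology groups:

\begin{theorem}[Theorem~\ref{thm:range}]
For every even $n\geq 8$ and every $k\geq 2$, there is a smooth affine variety $U$ of dimension $n$ over $\R$ such that $U(\R)$ is a simply connected, rationally hyperbolic closed manifold with $b_2=k$, and
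\[
H_j(U(\R))\to H_j(U(\C))
\]
is an isomorphism for all $j\leq n-3$.
\end{theorem}

A proof of rational ellipticity, or of a bound on Betti numbers, for closed manifolds with a good complexification would therefore have to use both the compactness of the real locus and the hypothesis in degrees $\geq n-2$.

\subsection{Notation and terminology}

A \emph{real variety} $X$ is a separated complex variety with an antiregular involution $\sigma$. We write $X(\C)$ for its space of complex points and $X(\R)$ for the fixed locus of $\sigma$. An affine real variety is the same thing as an affine variety over $\R$, by Galois descent. We call $X$ \emph{good} if it is smooth and connected and $X(\R)\subset X(\C)$ is a homotopy equivalence. The dot product $u\cdot v=\sum u_av_a$ is always bilinear. Homology has integer coefficients unless otherwise indicated. For a vector bundle $E$, we denote by $\P(E)$ the bundle of lines in $E$.

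\section{Topological preliminaries}

We will use two criteria for recognizing homotopy equivalences.

\begin{lemma}\label{lem:cover}
Let $\phi\colon V\to Z$ be a continuous map between manifolds, and let $\mathcal U$ be a finite open cover of $Z$ that is closed under intersections. If $\phi^{-1}(Z')\to Z'$ is a homotopy equivalence for every $Z'\in\mathcal U$, then $\phi$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The map $\phi$ is a weak equivalence by \cite[Theorem 6]{McCord}, and manifolds have the homotopy type of CW complexes.
\end{proof}

An action of $S^1$ is \emph{semifree} if it is free away from the fixed locus.

\begin{lemma}\label{lem:circle}
Let $\phi\colon V\to W$ be an equivariant map between manifolds with smooth semifree $S^1$-actions. If $V^{S^1}\to W^{S^1}$ and $V/S^1\to W/S^1$ induce isomorphisms in cohomology, so does $\phi$.
\end{lemma}

\begin{proof}
Since the action is semifree, the Borel cohomology $H^*_{S^1}(V,V^{S^1})$ is naturally isomorphic to $H^*(V/S^1,V^{S^1})$, and likewise for $W$. Hence $\phi$ induces an isomorphism on these relative groups. It also induces an isomorphism on the Borel cohomology of the fixed loci, and therefore $H^*_{S^1}(W)\cong H^*_{S^1}(V)$. We conclude by applying the five lemma to the Gysin sequences
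\[
H^{j-2}_{S^1}(V)\to H^j_{S^1}(V)\to H^j(V)\to H^{j-1}_{S^1}(V)\to H^{j+1}_{S^1}(V).\qedhere
\]
\end{proof}

\section{Wedges of spheres}\label{sec:wedge}

In this section we fix an integer $m\geq 2$.

\subsection{An arrangement of parabolas}

For $1\leq k\leq m$, let $(a_k,b_k)$ be the linear coordinates on $\R^2$ obtained by rotating the standard ones through the angle $2\pi k/m$. Given $c_1,\dots,c_m>0$, we set
\[
f_k=c_k+b_k^2-a_k,\qquad f=f_1\cdots f_m,\qquad D_k=\{f_k=0\}\subset\A^2.
\]
Each $D_k$ is isomorphic to $\A^1$ over $\R$, with coordinate $b_k$.

\begin{lemma}\label{lem:parabolas}
The constants $c_k$ can be chosen so that the following hold.
\begin{enumerate}
\item The closed subsets $O_k=\{f_k\leq 0\}$ of $\R^2$ are pairwise disjoint.
\item The complex curves $D_k$ meet transversally, and no three of them have a common point.
\end{enumerate}
In that case, $P=\{p\in\R^2: f(p)\geq 0\}$ is a contractible surface whose boundary is the disjoint union of the $m$ lines $D_k(\R)$.
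\end{lemma}

\begin{proof}
On $O_k$ we have $a_k>0$ and $a_k\geq 2\sqrt{c_k}\,|b_k|$. If $c_k$ is large, $O_k$ is thus contained in the open sector of half-angle $\pi/m$ around the positive $a_k$-axis. These sectors are disjoint, whence (1). Condition (2) holds for $(c_k)$ outside a proper Zariski closed subset of $\C^m$. Indeed, a general point of $\A^2$ is a regular value of $(a_j-b_j^2,a_k-b_k^2)$, and a morphism $\A^2\to\A^3$ is not dominant. We can therefore arrange both conditions.

By (1), at most one $f_k$ is nonpositive at any real point, so $P$ is the complement of the interiors of the $O_k$. Each $O_k$ deformation retracts onto its boundary along the $a_k$-direction. Hence $P$ is a deformation retract of $\R^2$.
\end{proof}

We fix such constants. A point of $\C^2$ lying on two of the curves will be called a \emph{crossing}. There are finitely many crossings, and none of them is real. We can therefore attach to every crossing $q$ an ordering $(j,k)$ of the two curves through $q$, in such a way that the ordering attached to $\bar q$ is $(k,j)$.

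\subsection{A good threefold}

Let $X_0$ be the affine real variety
\[
X_0=\{(p,x,y)\in\C^2\times\C\times\C : xy=f(p)\},\qquad \sigma(p,x,y)=(\bar p,\bar y,\bar x).
\]
Its singular points are the nodes $(q,0,0)$, where $q$ is a crossing. We define $\pi\colon X\to X_0$ to be an isomorphism away from the nodes and to have the following form near each of them.

Let $q$ be a crossing with ordering $(j,k)$. Let $V_q\subset\C^2$ be the complement of the other crossings and of the curves $D_l$ with $l\neq j,k$. On $V_q$ we have $f=ef_jf_k$, where the product $e$ of the remaining $f_l$ is a unit. Over $V_q$, we let $X\subset X_0\times\P^1$ be given by
\begin{equation}\label{eqn:small}
\alpha f_j=\beta x,\qquad \alpha y=\beta ef_k,\qquad [\alpha:\beta]\in\P^1.
\end{equation}
This is an isomorphism away from the node, and the fiber over the node is a curve $C_q\cong\P^1$. Since $(f_j,ef_k)$ are local coordinates at $q$, the variety $X$ is smooth along $C_q$. It has local coordinates $(f_j,\alpha,y)$ in the chart $\beta=1$, and $(x,\beta,f_k)$ in the chart $\alpha=1$. The morphism $\pi$ is proper, so $X$ is separated.

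The involution $\sigma$ lifts to $X$. Indeed, the ordering at $\bar q$ is $(k,j)$, so the equations over $V_{\bar q}$ are $\alpha'f_k=\beta'x$ and $\alpha'y=\beta'ef_j$, and the lift is given by
\[
[\alpha:\beta]\mapsto[\alpha':\beta']=[\,\overline{e\beta}:\bar\alpha\,].
\]
Thus $X$ is a smooth real variety of dimension $3$. As no crossing is real,
\[
X(\R)=X_0(\R)=\{(p,z)\in\R^2\times\C : |z|^2=f(p)\}.
\]

\begin{proposition}\label{prop:threefold}
The real variety $X$ is good, and $X(\R)$ is homotopy equivalent to a wedge of $m-1$ copies of $S^2$.
\end{proposition}

\begin{proof}
The space $X(\R)$ is obtained from $P\times S^1$ by collapsing the circles over $\partial P$. It is thus the homotopy pushout of $P\times S^1\leftarrow\partial P\times S^1\to\partial P$. By Lemma~\ref{lem:parabolas}, this is homotopy equivalent to the join of $S^1$ with $m$ points, which is a wedge of $m-1$ copies of $S^2$.

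Let $\lambda\in S^1$ act on $X_0(\C)$ by $(p,x,y)\mapsto(p,\lambda x,\lambda^{-1}y)$. The action commutes with $\sigma$, and it lifts to $X(\C)$ by $[\alpha:\beta]\mapsto[\lambda\alpha:\beta]$. All weights being $0$ or $\pm1$, it is semifree. We check the hypotheses of Lemma~\ref{lem:circle} for the inclusion $X(\R)\subset X(\C)$.

Away from the curves $C_q$, the fixed locus is $x=y=f=0$. In the chart $\beta=1$ of \eqref{eqn:small} it is $\alpha=y=0$, which maps isomorphically to an open subset of $D_k$. In the chart $\alpha=1$ it is $x=\beta=0$, which maps isomorphically to an open subset of $D_j$. These two curves meet $C_q$ in different points. The fixed locus in $X(\C)$ is therefore the \emph{disjoint} union of the curves $D_k(\C)\cong\C$. The fixed locus in $X(\R)$ is the disjoint union of the lines $D_k(\R)$, and its inclusion is a homotopy equivalence.

The orbit space $X(\R)/S^1$ is $P$, which is contractible. The map $(p,x,y)\mapsto(p,|x|^2-|y|^2)$ is proper and identifies $X_0(\C)/S^1$ with $\C^2\times\R$. The map $X(\C)/S^1\to X_0(\C)/S^1$ is proper and surjective, and its fibers are points and the intervals $C_q/S^1$. By the Vietoris--Begle theorem, $X(\C)/S^1$ has the cohomology of a point.

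Lemma~\ref{lem:circle} now shows that $X(\R)\subset X(\C)$ is an isomorphism in cohomology. It is then an isomorphism in homology, since both spaces have finitely generated homology. Finally, the Zariski open subset $\{x\neq0\}\cong\C^2\times\C^*$ of $X(\C)$ is dense, so $\pi_1(X(\C))$ is generated by an $S^1$-orbit. This orbit is null-homotopic, because $X(\C)$ is connected and contains a fixed point. Both spaces are thus simply connected, and we conclude by Whitehead's theorem.
\end{proof}

\subsection{An affine model}

The variety $X$ contains complete curves, so it is not affine. We will remove them by means of two conjugate affine line bundles.

\begin{lemma}\label{lem:linebundle}
There is a line bundle $L$ on the complex variety $X$ such that, for every crossing $q$, the degree of $L$ on one of the curves $C_q$ and $C_{\bar q}$ is $\leq-2$.
\end{lemma}

\begin{proof}
Let $\Delta_l\subset X$ be the strict transform of the surface $x=f_l=0$, and let $q$ be a crossing with ordering $(j,k)$. Over $V_q$, the divisor of $x$ is $\Delta_j+\Delta_k$. The divisor $\Delta_k$ is given by $\alpha=0$, so that $\Delta_k\cdot C_q=1$ and hence $\Delta_j\cdot C_q=-1$. The other $\Delta_l$ do not meet $C_q$. The line bundle $L=\O(2\sum_l l\Delta_l)$ therefore has degree $2(k-j)$ on $C_q$ and degree $2(j-k)$ on $C_{\bar q}$.
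\end{proof}

Let us call $q$ \emph{negative} if $L$ has degree $\leq -2$ on $C_q$.

\begin{lemma}\label{lem:torsor}
There is a torsor $\rho\colon A\to X$ under $L$ such that $\pi\rho\colon A\to X_0$ is an affine morphism over a neighborhood of the node $(q,0,0)$, for every negative crossing $q$.
\end{lemma}

\begin{proof}
Since $X_0$ is affine and $\pi$ is proper with fibers of dimension $\leq1$, the group $H^2(X,\mathcal F)$ vanishes for every coherent sheaf $\mathcal F$. Hence the restriction map
\[
H^1(X,L)\to\bigoplus_q H^1(C_q,L|_{C_q})
\]
is surjective. The summands indexed by negative crossings are nonzero. We can thus choose an extension
\[
0\to L\to E\to\O_X\to0
\]
that is nonsplit on $C_q$ for every negative $q$. Let $A=\P(E)\minus\P(L)$ be the corresponding torsor. It is the nonvanishing locus of a section of $\O_{\P(E)}(1)$.

If $q$ is negative, then $H^0(C_q,E|_{C_q})=0$, so $E|_{C_q}$ is a sum of two line bundles of negative degree. It follows that $\O_{\P(E)}(1)$ is ample on the fiber of the proper morphism $\P(E)\to X_0$ over $(q,0,0)$. By \cite[Th\'eor\`eme 4.7.1]{EGA3}, it is relatively ample over a neighborhood of this point. The nonvanishing locus of any of its sections is affine over that neighborhood.
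\end{proof}

\begin{theorem}\label{thm:wedge}
For every $m\geq2$, there is a good affine real variety $Y$ of dimension $5$ such that $Y(\R)$ is homotopy equivalent to a wedge of $m-1$ copies of $S^2$.
\end{theorem}

\begin{proof}
Let $A$ be as in Lemma~\ref{lem:torsor}, and let $\bar A$ be the complex conjugate variety. The map $\sigma\rho$ is a morphism $\bar A\to X$, and it is again an affine line bundle. We set
\[
Y=A\times_X\bar A.
\]
This is a smooth variety of dimension $5$. Its points are the pairs $(a,a')\in A\times A$ with $\rho(a)=\sigma\rho(a')$, and exchanging $a$ and $a'$ is an antiregular involution covering $\sigma$.

We claim that $Y\to X_0$ is an affine morphism. This is local on $X_0$, and it is clear away from the nodes. If $q$ is negative, then $A\to X_0$ is affine near $(q,0,0)$, and $Y\to A$ is affine. Otherwise $\bar q$ is negative, so $\bar A\to X_0$ is affine near $(q,0,0)$, and $Y\to\bar A$ is affine. This proves the claim. Since $X_0$ is affine, so is $Y$.

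The map $Y(\C)\to X(\C)$ is a fiber bundle with fiber $\C^2$. The real locus $Y(\R)$ is $\rho^{-1}(X(\R))$, which is a fiber bundle over $X(\R)$ with fiber $\C$. Both projections are homotopy equivalences, and the theorem follows from Proposition~\ref{prop:threefold}.
\end{proof}

\subsection{Wedges of circles}

The next proposition explains why we have used $2$-spheres. Its proof is the usual Castelnuovo--de Franchis argument for logarithmic forms; see \cite{BM,BMP} for related results on closed manifolds.

\begin{proposition}\label{prop:circles}
Let $X$ be a good real variety with $H^2(X(\C);\Q)=0$. Then $b_1(X(\C))\leq1$. In particular, a noncompact real locus of a good variety of dimension $\leq2$ is a line, a plane, a cylinder, or a M\"obius band.
\end{proposition}

\begin{proof}
The involution $\sigma$ restricts to the identity on $X(\R)$, so it acts trivially on $H^1(X(\C);\C)$. On the other hand, it exchanges the $(1,0)$ and $(0,1)$ parts of the weight $1$ subspace. This subspace is therefore zero, and $H^1(X(\C);\C)$ has a basis $\dlog g_1,\dots,\dlog g_b$, where the $g_i$ are units on $X$ that form a basis of $(\O(X)^*/\C^*)\otimes\Q$. Global logarithmic forms inject into cohomology \cite[\S3.2]{Deligne}, so $\dlog g_i\wedge\dlog g_j=0$ for all $i,j$.

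Suppose that $b\geq1$. The subalgebra of $\O(X)$ generated by the units is then finitely generated, stable under $\sigma$, and of dimension $1$. Its normalization is contained in $\O(X)$ and defines a smooth affine real curve $C$ with a dominant real morphism $X\to C$. The map $H^1(C(\C);\Q)\to H^1(X(\C);\Q)$ is injective by dominance, and it is surjective because the $g_i$ are units on $C$. Hence $\sigma$ acts trivially on $H^1(C(\C);\Q)$, and $C$ is the complement of $b+1$ points in a curve of genus $0$. The involution $\sigma$ takes a small loop around a puncture to the inverse of a small loop around the conjugate puncture. Its trace on $H_1(C(\C);\Q)$ is thus $1-r$, where $r$ is the number of real punctures. We obtain $b=1-r\leq1$.

The last assertion follows, since a noncompact connected manifold of dimension $\leq 2$ has no $H^2$.
\end{proof}

\section{Polyhedral products}\label{sec:flag}

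In this section $K$ is a flag complex with vertex set $[m]$; the empty set counts as a face. We write $i\nsim j$ if $i$ and $j$ are distinct nonadjacent vertices. For $I\in K$, we put $I^c=[m]\minus I$ and
\[
Z_I=(\R^N)^I\times(\R^N\minus0)^{I^c}.
\]
The $Z_I$ form an open cover of $Z_N(K)$, and $Z_I\cap Z_{I'}=Z_{I\cap I'}$.

\subsection{An arrangement of paraboloids}

We define real polynomials in $t=(t_1,\dots,t_m)$ by
\[
f_i(t)=t_i+1+\sum_{j\nsim i}t_j^2.
\]
They have two properties. First, if $I\in K$, the equations $f_i(t)=w_i$ for $i\in I$ can be solved uniquely and polynomially for the variables $t_i$, $i\in I$, in terms of the $w_i$ and the remaining variables. Second, if $i\nsim j$, then
\begin{equation}\label{eqn:positive}
f_i+f_j=\tfrac32+(t_i+\tfrac12)^2+(t_j+\tfrac12)^2+(\text{a sum of squares}).
\end{equation}

\begin{lemma}\label{lem:contractible}
For every $I\in K$ and $N\geq1$, the space
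\[
R_I=\bigl\{(t,(u_i)_{i\in I})\in\R^m\times(\R^N)^I : |u_i|^2=f_i(t)\text{ for }i\in I,\ f_j(t)>0\text{ for }j\notin I\bigr\}
\]
is contractible.
\end{lemma}

\begin{proof}
For $(t,u)\in R_I$ and $s\in[0,\infty]$, we define $t^s\in\R^m$ by
\[
t^s_j=\max(t_j,-s)\quad(j\notin I),\qquad t^s_i=\max\Bigl(t_i,\,-1-\sum_{j\nsim i}(t_j^s)^2\Bigr)\quad(i\in I).
\]
The second formula only involves indices $j\notin I$, since $I$ is a face. As $(t_j^s)^2\leq t_j^2$ for these $j$, we have
\[
0\leq f_i(t^s)\leq f_i(t)\qquad(i\in I).
\]
Let $u_i^s$ be the nonnegative multiple of $u_i$ with $|u_i^s|^2=f_i(t^s)$. It depends continuously on $(t,u,s)$, because $|u_i^s|\leq|u_i|$. The whole construction is continuous at $s=\infty$, since $(t^s,u^s)=(t,u)$ as soon as $s\geq\max_j|t_j|$.

We claim that $f_k(t^s)>0$ for every $k\notin I$. There are three cases.
\begin{itemize}
\item Some $j\nsim k$ with $j\notin I$ has $t_j^s\neq t_j$. Then $t_j^s=-s$ and $t_k^s\geq-s$, so $f_k(t^s)\geq1-s+s^2>0$.
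\item Some $i\nsim k$ with $i\in I$ has $t_i^s\neq t_i$. Then $f_i(t^s)=0$, so $f_k(t^s)>0$ by \eqref{eqn:positive}.
\item All $j\nsim k$ have $t_j^s=t_j$. Then $f_k(t^s)\geq f_k(t)>0$.
\end{itemize}
We have thus defined a homotopy from the identity of $R_I$, at $s=\infty$, to a map into the subspace where $t_j\geq0$ for all $j\notin I$. On that subspace the inequalities $f_j>0$ are automatic, and the $t_i$ with $i\in I$ are determined by the other coordinates. It is therefore homeomorphic to $[0,\infty)^{I^c}\times(\R^N)^I$, which is contractible.
\end{proof}

\subsection{The equations}

Let $F$ be the product of the polynomials $f_i+f_j$ over all unordered pairs $i\nsim j$. By \eqref{eqn:positive}, we can write
\[
F=c\,(1+h_1^2+\dots+h_s^2)
\]
with $c>0$ and $h_a\in\R[t]$. Adding zero terms if necessary, we assume that $s\geq2$ and $h_s=0$.

Let $N=2r$ be a positive multiple of $2^s$. There exist real skew-symmetric $N\times N$ matrices $J_1,\dots,J_s$ that anticommute and have square $-1$. For instance, one can take a direct sum of copies of the left regular representation of the Clifford algebra. For $w\in\C^s$, the matrix $J_w=\sum_aw_aJ_a$ is skew-symmetric and satisfies $J_w^2=-w\cdot w$. Let
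\[
v_i=(1-J_{h(t)})\,u_i\in\C^N,
\]
which is a real polynomial function of $t\in\C^m$ and $u_i\in\C^N$.

We define $Y$ to be the affine scheme over $\R$ with coordinates $t\in\A^m$, $u_i\in\A^N$ for $i\in[m]$, and $a_{ij}\in\A^N$ for each ordered pair $i\nsim j$, subject to the equations
\begin{align}
u_i\cdot u_i&=f_i(t)&&(i\in[m]),\label{eqn:quadrics}\\
a_{ij}\cdot v_i+a_{ji}\cdot v_j&=1&&(i\nsim j,\ i<j).\label{eqn:jouanolou}
\end{align}
Let $Y_0$ be the open subscheme of the scheme defined by \eqref{eqn:quadrics} on which $(v_i,v_j)\neq0$ for all $i\nsim j$. The projection $Y\to Y_0$ is a torsor under a vector bundle defined over $\R$. In particular, it is a homotopy equivalence on both real and complex points.

\begin{lemma}\label{lem:smooth}
The differentials of the equations \eqref{eqn:quadrics} and \eqref{eqn:jouanolou} are linearly independent at every point of $Y(\C)$. Moreover, $Y_0(\R)$ is the set of all real solutions of \eqref{eqn:quadrics}.
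\end{lemma}

\begin{proof}
Consider a linear relation between the differentials at a point of $Y(\C)$. Each equation \eqref{eqn:jouanolou} has a nonzero derivative in the variables $(a_{ij},a_{ji})$, which occur in no other equation, so its coefficient is zero. Let $I=\{i:u_i=0\}$. Differentiating with respect to $u_j$ shows that the coefficient of the $j$th equation \eqref{eqn:quadrics} is zero for $j\notin I$. Since $v_i=0$ for $i\in I$, the vertices in $I$ are pairwise adjacent. Hence $\partial f_i/\partial t_{i'}=\delta_{ii'}$ for $i,i'\in I$, and the remaining coefficients are zero too.

For the second assertion, note that skew-symmetry gives $u_i\cdot v_i=u_i\cdot u_i=f_i(t)$. If $v_i=v_j=0$ with $i\nsim j$, then $f_i(t)=f_j(t)=0$, which is impossible for real $t$ by \eqref{eqn:positive}.
\end{proof}

\subsection{The homotopy type}

\begin{theorem}\label{thm:flag}
The affine real variety $Y$ is good, and $Y(\R)\simeq Z_N(K)$.
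\end{theorem}

\begin{proof}
By Lemma~\ref{lem:smooth}, $Y$ is smooth. We will construct a continuous map $x\colon Y_0(\C)\to Z_N(K)$ such that both $x$ and its restriction to $Y_0(\R)$ are homotopy equivalences. As $Z_N(K)$ is connected, this will prove the theorem.

Let $H\subset\C^m$ be the zero locus of $F$, and let $Q=\{w\in\C^s:w\cdot w=-1\}$. The map $h=(h_1,\dots,h_s)$ sends $H$ to $Q\cap\{w_s=0\}$. The inclusion of this subspace in $Q$ is null-homotopic, being equivalent to the inclusion of the equator in $S^{s-1}$. Since the pair $(\C^m,H)$ can be triangulated, $h|_H$ extends to a continuous map $\tilde h\colon\C^m\to Q$. We do not require $\tilde h$ to be compatible with conjugation.

The matrix $J_{\tilde h(t)}$ has square $1$, so it decomposes the trivial bundle $\C^m\times\C^N$ into eigenbundles $\Lambda^-\oplus\Lambda^+$. Both are isotropic by skew-symmetry. They therefore have rank $r$ and are dual to each other. As $\C^m$ is contractible, we can choose continuous trivializations of $\Lambda^\pm$ in which $u_i=(x_i,y_i)\in\C^r\times\C^r$ and
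\[
u_i\cdot u_i=x_i\cdot y_i.
\]
Over $H$, the vector $v_i$ is twice the component of $u_i$ in $\Lambda^-$.

Let $(t,u)$ be a complex solution of \eqref{eqn:quadrics} and let $i\nsim j$. Each of the conditions $v_i=v_j=0$ and $x_i=x_j=0$ implies that $f_i(t)=f_j(t)=0$, hence that $t\in H$. The two conditions are therefore equivalent. Because $K$ is flag, we obtain a homeomorphism
\[
Y_0(\C)\cong\bigl\{(t,x,y): x_i\cdot y_i=f_i(t)\text{ for all }i,\ \{i:x_i=0\}\in K\bigr\}.
\]
Identifying $\C^r$ with $\R^N$, we get the desired map $x\colon Y_0(\C)\to Z_N(K)$. By Lemma~\ref{lem:cover}, it is enough to study it over $Z_I$ for each $I\in K$.

Consider first the complex points. A point of $x^{-1}(Z_I)$ is obtained by freely choosing
\[
x\in Z_I,\qquad (y_i)_{i\in I}\in(\C^r)^I,\qquad (t_j)_{j\notin I}\in\C^{I^c},
\]
solving the equations indexed by $I$ for the $t_i$, and then choosing each $y_j$ with $j\notin I$ in the affine hyperplane $x_j\cdot y_j=f_j(t)$. Thus $x^{-1}(Z_I)$ is a bundle of affine spaces over $Z_I\times(\C^r)^I\times\C^{I^c}$, and it maps to $Z_I$ by a homotopy equivalence.

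Consider now the real points. For fixed $t$, the $\R$-linear map $\R^N\to\C^r$, $u_i\mapsto x_i$, is injective, since a real isotropic vector is zero. It is bijective for dimension reasons. It follows from this and from Lemma~\ref{lem:smooth} that $x^{-1}(Z_I)\cap Y_0(\R)$ is the set of real solutions of \eqref{eqn:quadrics} with $u_j\neq0$ for $j\notin I$. Normalizing these $u_j$ gives a homeomorphism
\[
x^{-1}(Z_I)\cap Y_0(\R)\cong R_I\times(S^{N-1})^{I^c}.
\]
By Lemma~\ref{lem:contractible}, the inclusion of a slice $\{*\}\times(S^{N-1})^{I^c}$ is a homotopy equivalence. On such a slice, the components $x_i$ with $i\in I$ are constant, and each $x_j$ with $j\notin I$ is the restriction of a linear isomorphism to the $j$th sphere. The slice thus maps to $Z_I$ by a homotopy equivalence, as required.
\end{proof}

\begin{corollary}\label{cor:summand}
For every finite complex $T$, there exist a good affine real variety $Y$ and an integer $d$ such that $\Sigma^dT$ is a wedge summand of $\Sigma Y(\R)$, up to homotopy. In particular, every finitely generated abelian group is a direct summand of a homology group of a good complexification.
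\end{corollary}

\begin{proof}
We may assume that $T$ is nonempty and not contractible. After barycentric subdivision, $T$ is homotopy equivalent to a flag complex $K$ with vertex set $[m]$, and $[m]\notin K$. The inclusion $(D^N,S^{N-1})^K\subset Z_N(K)$ is a homotopy equivalence, both spaces being the homotopy colimit of the diagram $I\mapsto(S^{N-1})^{I^c}$. By \cite[Theorem 2.21]{BBCG}, we have
\[
\Sigma Z_N(K)\simeq\bigvee_{I\notin K}\Sigma^{(N-1)|I|+2}|K_I|,
\]
where $K_I$ is the full subcomplex on $I$. Now take $I=[m]$ and apply Theorem~\ref{thm:flag}.
\end{proof}

\section{Closed manifolds}

We will use the following standard fact. If $Y\subset\A^D$ is a smooth affine real variety, the proper function $|p|^2$ on $Y(\R)$ has finitely many critical values. For large $R$, the subset $W=Y(\R)\cap\{|p|^2\leq R\}$ is therefore a compact manifold with boundary. It is a deformation retract of $Y(\R)$, and its interior is diffeomorphic to $Y(\R)$.

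\subsection{Euclidean factors}

Let $P=\{b\in\R^n:\ell_i(b)\geq0,\ 1\leq i\leq m\}$ be a simple polytope with $m$ facets, and let $K$ be the complex of sets of facets with nonempty intersection. The equations
\[
M_N(P)=\{(b,u)\in\R^n\times(\R^N)^m:|u_i|^2=\ell_i(b)\text{ for all }i\}
\]
define a closed manifold. Their differentials are independent because $P$ is simple, so $M_N(P)$ is stably parallelizable.

\begin{theorem}\label{thm:stable}
Suppose that $K$ is flag and that $N$ is as in Theorem~\ref{thm:flag}. Then $M=M_N(P)$ is simply connected, and $M\times\R^d$ has a good complexification for all large $d$. If $P$ is a polygon with at least five sides, then $M$ is rationally hyperbolic.
\end{theorem}

\begin{proof}
We first check that $u\colon M\to Z_N(K)$ is a homotopy equivalence. For $I\in K$, the preimage of $Z_I$ is the product of $(S^{N-1})^{I^c}$ with
\[
\{(b,(u_i)_{i\in I}):|u_i|^2=\ell_i(b)\text{ for }i\in I,\ \ell_j(b)>0\text{ for }j\notin I\}.
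\]
If $b_I$ lies in the relative interior of the face defined by $I$, this space is contracted by the homotopy $((1-s)b+sb_I,\sqrt{1-s}\,u)$. Lemma~\ref{lem:cover} thus applies. The space $Z_N(K)$ is the complement of linear subspaces of codimension $\geq2N\geq 3$, so $M$ is simply connected.

Let $Y$ be the variety of Theorem~\ref{thm:flag}, and let $W\subset Y(\R)$ be as above. Then $W\simeq M$, and $W$ is stably parallelizable by Lemma~\ref{lem:smooth}. We now use the argument of Mazur \cite{Mazur}. For large $e$, the homotopy equivalence is represented by an embedding of $M$ in the interior of $W'=W\times D^e$. Its normal bundle is stably trivial of rank $d>\dim M$, hence trivial. The complement of an open tubular neighborhood is a cobordism from $M\times S^{d-1}$ to $\partial W'$. This cobordism and both of its ends are simply connected, since $d,e\geq3$, and its homology relative to $M\times S^{d-1}$ vanishes by excision. By the h-cobordism theorem, $W'$ is diffeomorphic to $M\times D^d$. Hence $Y\times\A^e$ is a good complexification of $M\times\R^d$.

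Finally, let $K$ be a cycle of length $m\geq5$, with its vertices numbered in order. For any $S\subset[m]$, the space $Z_N(K_S)$ is a retract of $Z_N(K)$: one fixes the other coordinates at a nonzero value. For $S=\{1,2,4\}$, it is the union of the open sets $\{u_4\neq0\}$ and $\{u_1\neq0,\ u_2\neq0\}$. It is therefore homotopy equivalent to the join
\[
S^{N-1}*(S^{N-1}\times S^{N-1})\simeq S^{2N-1}\vee S^{2N-1}\vee S^{3N-2},
\]
whose rational homotopy is infinite-dimensional.
\end{proof}

\subsection{Compact real loci}

We need the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S1.2]{GM}: if $Y\subset\P^D$ is a smooth locally closed subvariety of dimension $d$ and $Z$ is a general hyperplane section, then $H_i(Y(\C),Z(\C))=0$ for $i<d$.

\begin{theorem}\label{thm:range}
For every even $n\geq8$ and every $k\geq2$, there is a smooth affine real variety $U$ of dimension $n$ with the following properties.
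\begin{enumerate}
\item $M=U(\R)$ is a simply connected, rationally hyperbolic closed manifold with $b_2(M)=k$.
\item $H_j(M)\to H_j(U(\C))$ is an isomorphism for $j\leq n-3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $n=2r+4$, with $r\geq2$. Let $Y\subset\A^D$ be the fivefold of Theorem~\ref{thm:wedge} for $m=k+1$. Let $q$ be a general real quadratic polynomial close to $|p|^2-R$, where $R$ is large. Then $W=Y(\R)\cap\{q\leq0\}$ is a compact $5$-manifold with boundary, and $W\subset Y(\R)$ is a homotopy equivalence. Moreover, $0$ is a regular value of $q$ on $Y(\C)$, and the hypersurface $Z=Y\cap\{q=0\}$ is a general hyperplane section for the Veronese embedding. The Lefschetz theorem and Poincar\'e duality give
\begin{equation}\label{eqn:connectivity}
H_i(Y(\C),Z(\C))=0\quad(i\leq4),\qquad H_i(W,\partial W)\cong H^{5-i}(W)=0\quad(i\leq2).
\end{equation}
We set
\[
U=\{(p,x,y)\in Y\times\C^r\times\C^r:x\cdot y=-q(p)\},\qquad\sigma(p,x,y)=(\sigma p,\bar y,\bar x).
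\]
This is a smooth affine real variety of dimension $n$. Its real locus is the closed manifold
\[
M=\{(p,x)\in W\times\C^r:|x|^2=-q(p)\}.
\]

Consider the map $(p,x)\colon U(\C)\to Y(\C)\times\C^r$. Over $Y(\C)\times(\C^r\minus0)$, it is a bundle of affine spaces and hence a homotopy equivalence. The function $x$ is a submersion along its zero locus $Z(\C)\times\C^r$. By the Thom isomorphism, the map induced on $H_j$ relative to the subsets $\{x\neq0\}$ is
\[
H_{j-2r}(Z(\C))\to H_{j-2r}(Y(\C)).
\]
By \eqref{eqn:connectivity}, it is bijective for $j\leq2r+3$ and surjective for $j=2r+4$. The five lemma shows that $H_j(U(\C))\to H_j(Y(\C))$ is an isomorphism for $j\leq2r+3$.

The same argument applies to $M\to Y(\R)\times\C^r$. Here the subset $\{x\neq0\}$ of $M$ is $(W\minus\partial W)\times S^{2r-1}$, and the relative map is $H_{j-2r}(\partial W)\to H_{j-2r}(W)$. By \eqref{eqn:connectivity}, $H_j(M)\to H_j(Y(\R))$ is an isomorphism for $j\leq2r+1=n-3$. Since $Y$ is good, this proves (2), as well as the equality $b_2(M)=k$.

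The subset $\{x\neq0\}$ of $M$ is simply connected, and its complement has codimension $2r\geq4$, so $M$ is simply connected. The projection $M\to W$ has the section $p\mapsto(p,\sqrt{-q(p)},0,\dots,0)$. Thus a wedge of $k\geq2$ two-spheres is a homotopy retract of $M$, and $M$ is rationally hyperbolic.
\end{proof}

\begin{remark}
The variety $U$ is not good. The proof shows that $H_{n-2}(U(\C))=0$, whereas $H_{n-2}(M)$ has rank $k$ by Poincar\'e duality. We do not know whether some other complexification of $M$ is good. We also do not know whether the dimension $5$ in Theorem~\ref{thm:wedge} can be lowered to $3$ or $4$ for $m\geq3$.
\end{remark}

\end{document}
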